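\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Sy}{\mathbb{S}}

\begin{document}

\begin{center}
{\bf \Large Non-optimality of the Taylor bound for face centered cubic polycrystals
and the strength of three dimensional textures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We ask whether the Taylor bound on the yield set of a three dimensional rigid perfectly plastic polycrystal can be approached by arranging the grains suitably. We show that this forces the rotational covariance of the single crystal dissipation to solve a partial differential equation in the strain rate. The equation fails when the yield polytope has a pair of edges of a certain kind, and we exhibit such a pair for face centered cubic crystals. For these crystals every effective yield set stays a fixed distance away from the Taylor set, whatever the shapes, sizes and orientations of the grains. We also treat the two model problems of Garroni and Kohn. For divergence free fields the Taylor bound is optimal for a family of anisotropic crystals and asymptotically sharp for slender ones. For gradient fields the optimal strength of every crystal is determined to within the factor $\pi^{1/3}$.
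\end{abstract}

\section{Introduction}

Predicting the strength of a metal from that of its grains is a classical homogenization problem with a pointwise constraint on the field. Let $\Sy$ be the five dimensional space of symmetric trace free $3\times3$ matrices. We write $A:B={\rm tr}(AB^T)$, $[A,B]=AB-BA$, and $Q\cdot\sigma=Q\sigma Q^T$ for $Q\in SO(3)$. A crystal with finitely many slip systems supports the deviatoric stresses in a convex polytope $K\subset\Sy$. We take $K$ to be compact, symmetric about the origin, and with nonempty interior.

A {\em texture} is a measurable $Y$-periodic map $R:\mathbb{R}^3\to SO(3)$, where $Y$ is the unit cube. A periodic stress $\sigma\in L^\infty(Y;\Sy)$ is admissible if
\begin{equation}\label{adm}
\sigma(y)\in R(y)\cdot K\ \hbox{ a.e.},\qquad {\rm div}\,(\sigma-pI)=0\ \hbox{ for some periodic } p\in L^2(Y).
\end{equation}
The effective yield set $K^H$ consists of the averages of the admissible stresses \cite{BS}. Let $h$ and $h^H$ be the support functions of $K$ and $K^H$. They give the plastic dissipation at a strain rate $D\in\Sy$. The support function of $Q\cdot K$ is $h_Q(D)=h(Q^{-1}\cdot D)$.

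Taylor \cite{Taylor} estimated the dissipation by imposing the same strain rate on every grain. This gives the convex set $K_T$ with support function
\begin{equation}
h_T(D)=\int_{SO(3)}h_Q(D)\,dQ,
\end{equation}
where $dQ$ is normalized Haar measure. Bishop and Hill \cite{BH} showed that the estimate is a bound: $K^H\subset K_T$ if $K^H$ is isotropic or if the grain orientations are uniformly distributed. Our question is whether this bound is optimal, that is, whether some sequence of textures has effective yield sets converging to $K_T$.

We answer it for the crystals considered by Taylor. For face centered cubic crystals there is a constant $\delta>0$ such that
\begin{equation}\label{main}
(1-\delta)K_T\not\subset K^H\qquad\hbox{for every texture.}
\end{equation}
This follows from Theorem \ref{fcc}, which also locates the gap at strain rates as close to pure shear as we wish.

The stress in Taylor's construction is not in equilibrium across a typical grain boundary, but this observation does not prove \eqref{main}. The same objection applies to the arithmetic mean bound for conducting polycrystals, and Schulgasser \cite{Sch} attained that bound in three dimensions by laminating on two scales. The variational bounds of Dendievel, Bonnet and Willis \cite{DBW} and of deBotton and Ponte Casta\~neda \cite{dBPC} use two point statistics of the texture, so they do not address all textures. Improvements of the Taylor bound that use no such information are known for model problems. Kohn and Little \cite{KL} obtained one in antiplane shear from the weak continuity of the determinant, and Goldsztein \cite{Gold} studied its sharpness. We know of no earlier improvement of this kind for face centered cubic crystals.

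In section 2 we consider all strain rates at once. If the bound is approached, then the local stresses are close to the derivatives in $D$ of the local dissipation. A Plancherel argument, as in Tartar's compensated compactness \cite{Tartar}, then gives a differential equation for the covariance of $h_Q(D)$ and $h_Q(D')$. This equation makes no reference to the texture. In section 3 we show that a pair of edges of $K$ can produce a singularity of the covariance in a noncharacteristic direction, which the equation forbids. Such a pair is found for face centered cubic crystals in section 4.

The earlier work closest to ours is that of Garroni and Kohn \cite{GK}. They studied two three dimensional models in which the stress is replaced by a gradient or by a divergence free vector field. For gradients they showed that the Taylor bound has the wrong scaling for eccentric crystals. For divergence free fields they showed that it has the right scaling, and they left its optimality undecided. In section 5 we construct textures for both models. Let $r(K)$ be the supremum, over all textures, of the radius of the largest ball in $K^H$. For $K=[-M,M]\times[-1,1]^2$ with $M\ge1$ our results read
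\begin{equation}\label{box}
\frac{M+1}{2}\le r_{\rm div}(K)\le\frac{M+2}{2},\qquad
\Big(\frac{6M}{\pi}\Big)^{1/3}\le r_{\rm grad}(K)\le(6M)^{1/3},
\end{equation}
where $(M+2)/2$ is the Taylor bound.

We note two limitations of \eqref{main}. The proof is by contradiction and gives no value for $\delta$. It also excludes approaching the bound on an open set of strain rates, and not at a single prescribed one such as uniaxial extension.

\section{Mathematical background and a necessary condition for approaching the Taylor bound}

For a texture $R$ set
\[
f(y,D)=h_{R(y)}(D),\qquad \bar h(D)=\int_Yf(y,D)\,dy .
\]
The constraint in \eqref{adm} and the invariance of Haar measure give
\begin{equation}\label{taylor}
h^H\le\bar h,\qquad\int_{SO(3)}\bar h(Q\cdot D)\,dQ=h_T(D).
\end{equation}
The Taylor bound follows at once from \eqref{taylor}.

A hat denotes Fourier coefficients in $y$. For $k\in\mathbb{R}^3\setminus\{0\}$ let $J_k\subset\Sy$ be the three dimensional space of matrices having $k$ as an eigenvector, and let $P_k$ be the orthogonal projection onto $J_k^\perp$. The equilibrium equation in \eqref{adm} is equivalent to
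\begin{equation}\label{fourier}
P_k\hat\sigma(k)=0\qquad\hbox{for all }k\in\mathbb{Z}^3\setminus\{0\}.
\end{equation}
In particular the set of admissible stresses is weak* compact.

Throughout sections 2 to 4, $U\subset\Sy$ is a bounded open set invariant under rotations.

\begin{definition}
A sequence of textures $R_n$ approaches the Taylor bound on $U$ if $h^H_n\ge h_T-\varepsilon_n$ on $U$ for some positive numbers $\varepsilon_n\to0$.
\end{definition}

For $\tau,\tau'\in\Sy$ let $c\in\mathbb{R}^3$ be the axial vector of the skew matrix $[\tau,\tau']$, and put
\[
\Pi(\tau,\tau')=|(\tau c)\times c|^2+|(\tau'c)\times c|^2 .
\]
This is a homogeneous polynomial of degree ten, invariant under simultaneous rotation of its arguments. It vanishes exactly when $\tau$ and $\tau'$ have a common eigenvector. Indeed, a common eigenvector lies in the kernel of the commutator, so $c$ is a multiple of it. Conversely, if $\Pi=0$, then either $c$ is a common eigenvector, or $c=0$ and the matrices commute. Last, we introduce the covariance
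\[
C(D,D')=\int_{SO(3)}h_Q(D)h_Q(D')\,dQ-h_T(D)h_T(D').
\]

\begin{theorem}\label{pde}
If some sequence of textures approaches the Taylor bound on $U$, then
\begin{equation}\label{eqC}
\Pi(\nabla_D,\nabla_{D'})\,C=0
\end{equation}
in the sense of distributions on $U\times U$.
\end{theorem}

The proof rests on the following lemma.

\begin{lemma}\label{stress}
If $R_n$ approaches the Taylor bound on $U$, then $\bar h_n\to h_T$ in $L^1(U)$ and
\begin{equation}\label{defect}
\sum_{k\ne0}\|P_k\nabla_D\hat f_n(k,\cdot)\|^2_{L^2(U)}\to0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{taylor} we have $\bar h_n\ge h_n^H\ge h_T-\varepsilon_n$ on $U$ and $\int_U\bar h_n=\int_Uh_T$. Hence $\bar h_n-h_T$ and $\bar h_n-h_n^H$ tend to zero in $L^1(U)$.

Let $\Sigma$ be the set where $h$ is not differentiable. It is contained in finitely many hyperplanes. For almost every $D$ the gradient $s_n(y,D)=\nabla_Df_n(y,D)$ exists for almost every $y$. It is the vertex of $R_n(y)\cdot K$ that maximizes $\sigma:D$. Fix such a $D$ and take an admissible $\sigma_n$ with $\int_Y\sigma_n:D\,dy=h^H_n(D)$. Then
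\[
(s_n-\sigma_n):D\ge0,\qquad\int_Y(s_n-\sigma_n):D\,dy=\bar h_n(D)-h_n^H(D).
\]
If ${\rm dist}(R_n(y)^{-1}\cdot D,\Sigma)\ge\eta$, the same vertex is a maximizer for every strain rate within distance $\eta$ of $D$. At such points $(s_n-\sigma_n):D\ge\eta|s_n-\sigma_n|$. Let $d$ be the diameter of $K$. From \eqref{fourier} and Plancherel's theorem,
\[
\begin{split}
\sum_{k\ne0}|P_k\hat s_n(k,D)|^2&\le\int_Y|s_n-\sigma_n|^2dy\\
&\le\frac d\eta\big(\bar h_n(D)-h^H_n(D)\big)+d^2\,\big|\{y:{\rm dist}(R_n(y)^{-1}\cdot D,\Sigma)<\eta\}\big| .
\end{split}
\]
We integrate over $U$. By Fubini's theorem and the invariance of $U$, the last term contributes $d^2|\{D\in U:{\rm dist}(D,\Sigma)<\eta\}|=O(\eta)$. Sending $n\to\infty$ and then $\eta\to0$ gives \eqref{defect}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pde}]
Define
\[
C_n(D,D')=\int_Yf_n(y,D)f_n(y,D')\,dy-\bar h_n(D)\bar h_n(D')=\sum_{k\ne0}\hat f_n(k,D)\overline{\hat f_n(k,D')} .
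\]
Let $\eta_{k,1},\eta_{k,2}$ be an orthonormal basis of $J_k^\perp$. Since $\Pi$ vanishes on the linear space $J_k\times J_k$, we can write
\[
\Pi(\tau,\tau')=\sum_{j=1}^2\Big((\eta_{k,j}:\tau)A_{k,j}(\tau,\tau')+(\eta_{k,j}:\tau')B_{k,j}(\tau,\tau')\Big)
\]
with polynomials $A_{k,j},B_{k,j}$ of degree nine. We obtain all of these decompositions by rotating the one for $k=e_3$, so their coefficients are bounded independently of $k$.

Take $\varphi,\varphi'\in C_c^\infty(U)$. In the $k$th term of $C_n$ we let the derivative along $\eta_{k,j}$ act on $\hat f_n$ and move the other nine derivatives to $\varphi\otimes\varphi'$. This yields
\[
|\langle\Pi(\nabla)C_n,\varphi\otimes\varphi'\rangle|\le c_0\|\varphi\|_{H^9}\|\varphi'\|_{H^9}\sum_{k\ne0}\|P_k\nabla_D\hat f_n(k,\cdot)\|_{L^2(U)}\|\hat f_n(k,\cdot)\|_{L^2(U)}
\]
with an absolute constant $c_0$. The $f_n$ are uniformly bounded on $Y\times U$, so the sum tends to zero by the Cauchy--Schwarz inequality and \eqref{defect}.

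The convergence is uniform when $\varphi$ and $\varphi'$ are rotated, and $\Pi(\nabla)$ commutes with simultaneous rotations. Therefore $\Pi(\nabla)\tilde C_n$, tested against $\varphi\otimes\varphi'$, also tends to zero, where
\[
\begin{split}
\tilde C_n(D,D')&=\int C_n(Q\cdot D,Q\cdot D')\,dQ\\
&=\int h_Q(D)h_Q(D')\,dQ-\int\bar h_n(Q\cdot D)\bar h_n(Q\cdot D')\,dQ .
\end{split}
\]
By Lemma \ref{stress}, $\tilde C_n\to C$ in $L^1(U\times U)$. Tensor products span a dense subspace of the test functions, and \eqref{eqC} follows.
\end{proof}

\section{Sufficient conditions for a gap below the Taylor bound}

We say that $D$ {\em exposes} the face of $K$ on which $\sigma:D$ is maximal. The strain rates exposing a given edge parallel to $\tau$ form a relatively open subset of the hyperplane $\tau^\perp$.

\begin{theorem}\label{gap}
Suppose that $D_*,D_*'\in U$ expose edges of $K$ parallel to $\tau$ and $\tau'$ respectively, and that
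\begin{enumerate}
\item[(a)] each of $\tau,\tau'$ has three distinct nonzero eigenvalues,
\item[(b)] $\tau$ and $\tau'$ have no common eigenvector,
\item[(c)] $[D_*,\tau]+[D_*',\tau']=0$.
\end{enumerate}
Then there is $\delta>0$, depending only on $K$ and $U$, such that
\begin{equation}\label{gapeq}
\sup_{D\in U}\big(h_T(D)-h^H(D)\big)\ge\delta\qquad\hbox{for every texture.}
\end{equation}
\end{theorem}

We will test $C$ against plane waves of frequency $N(\tau,\tau')$. We first move $D_*$ and $D_*'$ so that faces of dimension two or more do not contribute. Let $\mathcal Q$ be the set of rotations $Q$ for which $Q\cdot K$ has an edge parallel to $\tau$ or to $\tau'$. It contains the identity $I$. It is finite, since by (a) the stabilizers of $\tau$ and $\tau'$ in $SO(3)$ are finite.

\begin{lemma}\label{generic}
There are $D_0\in U\cap\tau^\perp$ and $D_0'\in U\cap\tau'^\perp$, exposing the same edges as $D_*$ and $D_*'$, such that
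\begin{enumerate}
\item[(i)] $[D_0,\tau]+[D_0',\tau']=0$;
\item[(ii)] for $Q\in\mathcal Q$, the face of $Q\cdot K$ exposed by $D_0$ is a vertex or an edge parallel to $\tau$;
\item[(iii)] for $Q\notin\mathcal Q$, the matrix $\tau$ is not parallel to the face of $Q\cdot K$ exposed by $D_0$;
\item[(iv)] statements (ii) and (iii) also hold for $D_0'$ and $\tau'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In an eigenbasis of $\tau$ we have $[D,\tau]_{ij}=(\tau_j-\tau_i)D_{ij}$, and matrices with zero diagonal lie in $\tau^\perp$. Thus $D\mapsto[D,\tau]$ maps $\tau^\perp$ onto the skew matrices, and the same is true for $\tau'$. Let $L\subset\tau^\perp\times\tau'^\perp$ be the linear space defined by (i). It contains $(D_*,D_*')$ and projects onto each factor. It therefore suffices to show that (ii) and (iii) hold for almost every $D_0\in\tau^\perp$. The same argument applies to $D_0'$, and we can then pick a pair in $L$ near $(D_*,D_*')$.

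If (ii) fails, then $D_0$ is orthogonal to one of finitely many edge directions that are not parallel to $\tau$. This confines $D_0$ to a null set of $\tau^\perp$.

Suppose that (iii) fails for some $Q$ and that $D_0\neq 0$. Write the direction space of the exposed face as $Q\cdot V$, where $V$ is the direction space of a face of $K$. Since $Q\notin\mathcal Q$, the dimension $g$ of $V$ is $2$, $3$ or $4$. We have $D_0\in Q\cdot V^\perp$, and $Q$ belongs to
\[
Z_V=\{Q\in SO(3):Q^{-1}\cdot\tau\in V\}.
\]
The map $Q\mapsto Q^{-1}\cdot\tau$ is finite to one and sends $Z_V$ into
\[
\{\sigma\in V:\ |\sigma|=|\tau|,\ \det\sigma=\det\tau\}.
\]
The determinant is odd and $\det\tau\ne0$, so this is a proper algebraic subset of a connected sphere of dimension $g-1$. Hence $\dim Z_V\le g-2$. It follows that the semialgebraic set $\bigcup_{Q\in Z_V}Q\cdot V^\perp$ has dimension at most $(g-2)+(5-g)=3$, so it is a null set of $\tau^\perp$. There are finitely many $V$, and the lemma is proved.
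\end{proof}

Choose nonnegative $\chi,\chi'\in C_c^\infty(U)$ with $\chi(D_0)>0$ and $\chi'(D_0')>0$, and set
\[
F_N(Q)=\int h_Q(D)\chi(D)e^{-iN\tau:D}dD,\qquad F'_N(Q)=\int h_Q(D)\chi'(D)e^{-iN\tau':D}dD .
\]

\begin{lemma}\label{asym}
If the supports of $\chi$ and $\chi'$ are sufficiently small, then as $N\to\infty$
\[
\int|F_N|\,dQ+\int|F_N'|\,dQ=O(N^{-5}),\qquad\lim_{N\to\infty}N^7\int F_NF_N'\,dQ>0 .
\]
\end{lemma}

\begin{proof}
We write $O(N^{-\infty})$ for a quantity that is $O(N^{-m})$ for every $m$, and we use $\Omega$ for skew matrices.

We begin with rotations near $\mathcal Q$. By (ii) and (iv), for each $Q\in\mathcal Q$ there are $a_Q,a_Q'\ge0$ such that $h_Q(D)-a_Q|\tau:D|$ is linear near $D_0$ and $h_Q(D)-a_Q'|\tau':D|$ is linear near $D_0'$. Moreover $a_I,a_I'>0$. Fix a small $\varepsilon>0$ such that the sets $\mathcal N_Q=\{e^\Omega Q:|\Omega|<\varepsilon\}$ are disjoint. We have $h_{e^\Omega Q}(D)=h_Q(e^{-\Omega}\cdot D)$, and the linear parts contribute $O(N^{-\infty})$. So if $\varepsilon$ and the support of $\chi$ are small, then uniformly for $|\Omega|<\varepsilon$,
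\begin{equation}\label{near}
F_N(e^\Omega Q)=a_Q\Phi_N(\Omega)+O(N^{-\infty}),
\end{equation}
where
\[
\Phi_N(\Omega)=\int|\tau:E|\,\chi(e^\Omega\cdot E)\,e^{-iN(e^{-\Omega}\cdot\tau):E}\,dE .
\]
The analogous formula holds for $F_N'$, with a function $\Phi_N'$.

Write $E=s\tau/|\tau|+z$ with $z\in\tau^\perp$. Then $(e^{-\Omega}\cdot\tau):E=\alpha(\Omega)s+\beta(\Omega):z$, with
\[
\alpha(0)=|\tau|,\qquad\beta(\Omega)=-[\Omega,\tau]+O(|\Omega|^2)\in\tau^\perp .
\]
The map $\Omega\mapsto[\Omega,\tau]$ is injective. For small $\varepsilon$ we therefore have $\alpha\ge|\tau|/2$ and $|\beta|\ge c_1|\Omega|$ with $c_1>0$. For $\psi\in C_c^\infty(\mathbb{R})$, integration by parts gives
\[
\int|s|\psi(s)e^{-i\lambda s}ds=-2\psi(0)\lambda^{-2}+O(\lambda^{-3}).
\]
Applying this formula in $s$, after $m$ integrations by parts in $z$ when $N|\Omega|\ge1$, we find
\begin{equation}\label{dom}
|\Phi_N(\Omega)|\le C_mN^{-2}(1+N|\Omega|)^{-m}\qquad\hbox{for every } m.
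\end{equation}
The same formula and the identity $[\Omega,\tau]:z=\Omega:[z,\tau]$ give
\begin{equation}\label{lim}
\lim_{N\to\infty}N^2\Phi_N(\Omega/N)=-\frac2{|\tau|}\int_{\tau^\perp}\chi(z)e^{i\Omega:[z,\tau]}dz=-\frac2{|\tau|}\int\rho(W)e^{i\Omega:W}dW .
\end{equation}
Here $\rho\,dW$ is the image of $\chi\,dz$ under the linear surjection $z\mapsto[z,\tau]$ from $\tau^\perp$ to the skew matrices. Thus $\rho$ is smooth, compactly supported, nonnegative, and positive at $[D_0,\tau]$. We define $\rho'$ in the same way from $\chi'$ and $\tau'$.

Let $j(\Omega)$ be the density of Haar measure in exponential coordinates. We replace $\Omega$ by $\Omega/N$ and use \eqref{dom}, \eqref{lim}, dominated convergence and Parseval's identity to obtain
\begin{equation}\label{positive}
\lim_{N\to\infty}N^7\int_{|\Omega|<\varepsilon}\Phi_N\Phi_N'\,j\,d\Omega=\frac{4(2\pi)^3j(0)}{|\tau||\tau'|}\int\rho(W)\rho'(-W)\,dW .
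\end{equation}
The right hand side is positive by (i).

We turn to the remaining rotations. Let $Q\notin\mathcal Q$ and let $G$ be the face of $Q\cdot K$ exposed by $D_0$. Near $D_0$ the function $h_Q$ coincides with the support function of $G$. It is therefore affine along every line orthogonal to $G$. By (iii) there is $\eta$ orthogonal to $G$ with $\eta:\tau\ne0$. If $\Omega$ and the support of $\chi$ are small, then on that support $h_{e^\Omega Q}$ is affine along the direction $e^\Omega\cdot\eta$, while $(e^\Omega\cdot\eta):\tau$ stays away from zero. Repeated integration by parts in this direction gives $F_N=O(N^{-\infty})$ uniformly near $Q$. The same is true of $F_N'$.

Finitely many such neighborhoods cover the compact set $SO(3)\setminus\bigcup_{Q\in\mathcal Q}\mathcal N_Q$. After shrinking the supports of $\chi$ and $\chi'$ finitely many times, $F_N$ and $F_N'$ are $O(N^{-\infty})$ on that set. The first assertion now follows from \eqref{near} and \eqref{dom}. The limit in the second assertion is the right hand side of \eqref{positive} multiplied by $\sum_{Q\in\mathcal Q}a_Qa_Q'\ge a_Ia_I'>0$.
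\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
If \eqref{gapeq} fails for every $\delta>0$, then some sequence of textures approaches the Taylor bound on $U$, and \eqref{eqC} holds. Put $\ell=\tau:D+\tau':D'$ and
\[
I_N=\iint C(D,D')\chi(D)\chi'(D')e^{-iN\ell}\,dD\,dD'=\int F_NF_N'\,dQ-\int F_N\,dQ\int F_N'\,dQ .
\]
By Lemma \ref{asym}, $N^7I_N$ has a positive limit.

On the other hand, $\Pi(\tau,\tau')\ne0$ by (b), and solutions of \eqref{eqC} are smooth in noncharacteristic directions \cite[Section 8.3]{Hor}. We recall the argument. For a test function $\psi$,
\[
\Pi(\nabla)(e^{-iN\ell}\psi)=-N^{10}\Pi(\tau,\tau')\,e^{-iN\ell}(\psi-N^{-1}L_N\psi),
\]
where $L_N$ is a differential operator of order at most ten whose coefficients are constant and bounded in $N$. We take $\psi=\sum_{j<8}N^{-j}L_N^j(\chi\otimes\chi')$ and test \eqref{eqC} with $e^{-iN\ell}\psi$. This gives
\[
I_N=N^{-8}\iint C\,e^{-iN\ell}L_N^8(\chi\otimes\chi')\,dD\,dD'=O(N^{-8}),
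\]
which is a contradiction.
\end{proof}

\section{Face centered cubic polycrystals}

A face centered cubic crystal slips on the planes $\{111\}$ in the directions $\langle110\rangle$. We take the common critical resolved shear stress to be $1/\sqrt6$. The twelve slip conditions then define the polytope of Bishop and Hill \cite{BH},
\begin{equation}\label{BH}
\begin{split}
|\sigma_{22}-\sigma_{33}|+|\sigma_{12}|+|\sigma_{13}|&\le1,\\
|\sigma_{33}-\sigma_{11}|+|\sigma_{12}|+|\sigma_{23}|&\le1,\\
|\sigma_{11}-\sigma_{22}|+|\sigma_{13}|+|\sigma_{23}|&\le1 .
\end{split}
\end{equation}
The same polytope describes body centered cubic crystals with $\{110\}\langle111\rangle$ slip.

\begin{theorem}\label{fcc}
Let $K$ be given by \eqref{BH}. Then \eqref{gapeq} holds, with some $\delta>0$, on every bounded open rotation invariant set $U$ that contains a pure shear ${\rm diag}(\lambda,0,-\lambda)$, $\lambda>0$. In particular \eqref{main} holds, and the Taylor bound is not optimal.
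\end{theorem}

\begin{proof}
Set
\[
D_*=\begin{pmatrix}-1&0&3\\0&5&5\\3&5&-4\end{pmatrix},\qquad
\tau=\begin{pmatrix}1&0&3\\0&1&-3\\3&-3&-2\end{pmatrix}.
\]
For $\sigma\in K$ the last two inequalities in \eqref{BH} give
\[
\begin{split}
\sigma:D_*&=4(\sigma_{11}-\sigma_{33}+\sigma_{23})+6(\sigma_{13}+\sigma_{23})+5(\sigma_{22}-\sigma_{11})\\
&\le10-4|\sigma_{12}|-|\sigma_{11}-\sigma_{22}| .
\end{split}
\]
The value $10$ is reached exactly when
\[
\sigma_{12}=0,\qquad\sigma_{11}=\sigma_{22},\qquad\sigma_{11}-\sigma_{33}+\sigma_{23}=\sigma_{13}+\sigma_{23}=1 .
\]
These equations say that $\sigma=e_2\otimes e_3+e_3\otimes e_2+t\tau$, and this matrix lies in $K$ precisely for $0\le t\le1/6$. So $D_*$ exposes an edge parallel to $\tau$.

The rotation $S={\rm diag}(-1,1,-1)$ preserves $K$. Hence $D_*'=S\cdot D_*$ exposes an edge parallel to $\tau'=S\cdot\tau$. The eigenvalues of $\tau$ are $1$, $4$ and $-5$, with eigenvectors $(1,1,0)$, $(1,-1,1)$ and $(1,-1,-2)$. The eigenvectors of $\tau'$ are $(1,-1,0)$, $(1,1,1)$ and $(1,1,-2)$. This proves (a) and (b). Next we compute
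\[
[D_*,\tau]=\begin{pmatrix}0&-24&0\\24&0&-42\\0&42&0\end{pmatrix},\qquad[D_*',\tau']=S[D_*,\tau]S^T=-[D_*,\tau],
\]
which is (c).

Finally ${\rm tr}\,D_*=\det D_*=0$, so $D_*$ and $D_*'$ are rotations of the same pure shear. After multiplication by a common positive number they lie in $U$, and Theorem \ref{gap} applies. Since $h_T$ is bounded on $U$, \eqref{main} follows with a different constant.
\end{proof}

We expect the gap to persist for each single mode of deformation, although we do not prove this.

\begin{conjecture}
For the crystal \eqref{BH} and every $D\ne0$, the supremum over all textures of $\min_{Q\in SO(3)}h^H(Q\cdot D)$ is strictly less than $h_T(D)$.
\end{conjecture}

\section{Laminated textures for divergence free and gradient fields}

We now take up the model problems of \cite{GK}. In this section $K\subset\mathbb{R}^3$ is a convex body symmetric about the origin, with support function $h$, and $B$ is the closed unit ball. The set $K^H$ consists of the averages of periodic vector fields $v$ with $v(y)\in R(y)K$ almost everywhere. In one model we require ${\rm div}\,v=0$, and in the other ${\rm curl}\,v=0$. The set $K^H$ is convex. We define
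\[
r(K)=\sup\{r:\ rB\subset K^H\hbox{ for some texture}\},
\]
and write $r_{\rm div}$ and $r_{\rm grad}$ for the two models. Averaging $h^H\le\bar h$ over the unit sphere gives the Taylor bound
\begin{equation}\label{tmodel}
r(K)\le\frac1{4\pi}\int_{S^2}h .
\end{equation}

A single texture has to support many loads, so we laminate $N$-tuples $\xi=(\xi_1,\dots,\xi_N)$ of vectors. Let $\mathcal U^0$ be the set of tuples whose entries all lie in the interior of a single rotated crystal $QK$. Two tuples are {\em compatible} if there is a unit vector $n$ such that the differences of corresponding entries are all orthogonal to $n$ (divergence free model) or all parallel to $n$ (gradient model). Let $\mathcal U^{j+1}$ be the union of the closed segments joining compatible elements of $\mathcal U^j$, and put $\mathcal U=\bigcup_j\mathcal U^j$. These sets are bounded and invariant under rotations. They are also open, because compatibility is preserved when both tuples are translated by the same amount.

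\begin{lemma}\label{ci}
If $\xi\in\mathcal U$, then there is a texture for which $\xi_1,\dots,\xi_N\in K^H$.
\end{lemma}

This is the method of convex integration for open relations, due to Gromov \cite{Gromov} and M\"uller and \v Sver\'ak \cite{MS}. A proof covering both models is given in the Appendix.

Call a symmetric convex body $L$ {\em reachable} if every finite tuple of interior points of $L$ belongs to $\mathcal U$. Applying Lemma \ref{ci} to the vertices of a polytope inside $L$ shows that $r(K)\ge r$ whenever a sequence of reachable bodies converges to $rB$.

\subsection{Divergence free fields}

\begin{theorem}\label{div}
If $K\supset\rho B+[-\mu e_1,\mu e_1]$ with $\rho>0$ and $\mu\geq 0$, then $r_{\rm div}(K)\ge\rho+\mu/2$. In particular the Taylor bound \eqref{tmodel} is optimal for $K=\rho B+[-\mu e_1,\mu e_1]$.
\end{theorem}

\begin{proof}
The construction extends Schulgasser's laminate \cite{Sch} from three directions to any number. Take unit vectors $t_1,\dots,t_m$ and weights $\theta_j\ge0$ with sum one. We claim that
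\[
L=\rho B+\mu\sum_j\theta_j[-t_j,t_j]
\]
is reachable. A tuple of interior points of $L$ has the form
\[
\xi_i(\theta)=b_i+\mu\sum_j\theta_js_{ij}t_j,\qquad|b_i|<\rho,\quad|s_{ij}|\le1 .
\]
We keep $b_i$ and $s_{ij}$ fixed and use induction on the number of positive weights. If there is only one, then $\xi(\theta)\in\mathcal U^0$. Otherwise suppose that $\theta_1,\theta_2>0$. Then $\theta$ lies on the segment joining
\[
\theta^+=(\theta_1+\theta_2,0,\theta_3,\dots)\quad\hbox{and}\quad\theta^-=(0,\theta_1+\theta_2,\theta_3,\dots).
\]
Each difference $\xi_i(\theta^+)-\xi_i(\theta^-)$ lies in the span of $t_1$ and $t_2$. The two tuples are therefore compatible, and the claim follows.

The support function of $L$ at a unit vector $e$ is $\rho+\mu\sum_j\theta_j|t_j\cdot e|$. It converges u\-ni\-form\-ly to $\rho+\mu/2$ when $\sum_j\theta_j\delta_{t_j}$ converges weakly to the uniform probability measure on $S^2$. This proves the lower bound. For $K=\rho B+[-\mu e_1,\mu e_1]$ the right hand side of \eqref{tmodel} is also $\rho+\mu/2$.
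\end{proof}

The first statement in \eqref{box} follows with $\rho=1$ and $\mu=M-1$. The contrast with section 4 has a simple source. Any two vectors have a common normal, while two stress tensors need not have a common eigenvector.

\subsection{Gradient fields}

Let $r_K$ be the radius of the ball having the same volume as $K$.

\begin{theorem}\label{grad}
For every $K$ we have $r_K\le r_{\rm grad}(K)\le\pi^{1/3}r_K$. If $K$ is an ellipsoid, then $r_{\rm grad}(K)=r_K$.
\end{theorem}

\begin{proof}
The body $K$ is reachable. We show that Steiner symmetrization preserves reachability. Let $L$ be reachable, let $n$ be a unit vector, and write
\[
L=\{z+tn:\ z\in\omega,\ |t-m(z)|\le l(z)\},
\]
where $\omega$ is the projection of $L$ onto $n^\perp$. Because $L=-L$, the mirror image $L^-$ of $L$ in $n^\perp$ is the rotation of $L$ by $\pi$ about $n$. So $L^-$ is reachable as well.

An interior point of the Steiner symmetral has the form $z+tn$, with $z$ interior to $\omega$ and $|t|<l(z)$. It is the midpoint of the two points $z+(t\pm m(z))n$, which are interior to $L$ and $L^-$ respectively. Every finite tuple of such points is thus the midpoint of two compatible elements of $\mathcal U$, and the symmetral is reachable. A suitable sequence of iterated Steiner symmetrals of $K$ converges to $r_KB$ \cite[Section 10.3]{Schneider}. This gives the lower bound.

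For the upper bound we use the determinant, following \cite{KL}, \cite{GK}. If $rB\subset K^H$, choose admissible gradients $v_i$ with averages $re_i$. Since the determinant is a null Lagrangian,
\[
r^3=\int_Y\det(v_1,v_2,v_3)\,dy\le\Delta:=\max_{\xi_1,\xi_2,\xi_3\in K}\det(\xi_1,\xi_2,\xi_3).
\]
The body $K$ contains an octahedron of volume $4\Delta/3$, so $\Delta\le\pi r_K^3$. For an ellipsoid $\Delta=r_K^3$.
\end{proof}

The box in \eqref{box} has $r_K^3=6M/\pi$, which gives the second statement there.

\section*{Appendix}

Here we prove Lemma \ref{ci}. A {\em test field} is an $N$-tuple $w$ of curls of smooth vector fields (divergence free model) or of gradients of smooth functions (gradient model), with potentials compactly supported inside $Y$. Test fields can be rescaled to any cube without changing their values.

We first claim that for $\xi\in\mathcal U^j$ and $\varepsilon>0$ there is a test field $w$ such that $\xi+w\in\mathcal U$ everywhere and $\xi+w\in\mathcal U^0$ on a set of measure greater than $1-\varepsilon$. For $j=0$ take $w=0$. For the inductive step let $\xi=\theta\xi^++(1-\theta)\xi^-$, where $0<\theta<1$ and $\xi^\pm\in\mathcal U^{j-1}$ are compatible with normal $n$. Put $b=\xi^+-\xi^-$.

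Choose a smooth periodic function $g$ whose derivative lies in $[-\theta,1-\theta]$ and equals one of the two endpoints outside a small fraction of each period. Choose a cutoff $0\le\zeta\le1$, compactly supported inside $Y$ and equal to one on most of $Y$. According to the model, set
\[
w_i={\rm curl}\big(\lambda^{-1}\zeta\,g(\lambda n\cdot y)\,b_i\times n\big)\quad\hbox{or}\quad w_i=\nabla\big(\lambda^{-1}\zeta\,g(\lambda n\cdot y)\,b_i\cdot n\big).
\]
In both cases $w=\zeta g'(\lambda n\cdot y)\,b+O(\lambda^{-1})$, and there is no error where $\zeta$ is locally one. For large $\lambda$ the field $\xi+w$ takes its values in the open set $\mathcal U$. It equals $\xi^+$ or $\xi^-$ on open sets that fill most of $Y$. We fill most of these sets with finitely many disjoint cubes and add the rescaled test fields given by the inductive hypothesis. This proves the claim.

Next we construct smooth periodic fields $v_m$ with values in $\mathcal U$, starting from $v_0=\xi$. We also construct increasing sets $G_m\subset Y$, starting from $G_0=\emptyset$, with $|Y\setminus G_m|\le2^{-m}$. Each $G_m$ is a finite union of closed cubes, and on each of these cubes all entries of $v_m$ lie in $QK$ for one rotation $Q$.

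Suppose that $v_m$ and $G_m$ are given. For each interior point $y$ of $Y\setminus G_m$ apply the claim to $v_m(y)$ with $\varepsilon=1/4$. Rescale the resulting test field to a small cube centered at $y$ and add it to $v_m$. By continuity, on all sufficiently small cubes the sum lies in $\mathcal U$ everywhere and in $\mathcal U^0$ on more than three quarters of the cube. By Vitali's theorem, finitely many disjoint cubes of this kind fill more than three quarters of $Y\setminus G_m$. Making the modification in each of them defines $v_{m+1}$. It lies in $\mathcal U^0$ on an open subset of $Y\setminus G_m$ of relative measure greater than $9/16$. We obtain $G_{m+1}$ by adding to $G_m$ finitely many small disjoint closed cubes from this open set.

Since $v_{m+1}=v_m$ on $G_m$, the bounded sequence $v_m$ converges almost everywhere. Its limit $v$ has average $\xi$ and satisfies the differential constraint. We define $R$ on each cube of $\bigcup_mG_m$ to be the rotation attached to that cube. Every entry of $v$ is admissible for this texture, and the proof is complete.

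\end{document}
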